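\documentclass{elsart}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\ydeg}{\deg_y}
\newcommand{\wdeg}{\deg_u}
\newcommand{\sO}{\tilde O}

\begin{document}

\begin{frontmatter}

\title{List Decoding of Reed-Solomon Codes \\ from a Frobenius Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guruswami-Sudan decoding of a Reed-Solomon code of length $n$, with multiplicity $m$ and list size $l$, calls for the minimal polynomial of a module of interpolating polynomials. We compute this polynomial with $\sO(l^{\omega-1}mn)$ field operations, where $\omega$ is an exponent of matrix multiplication. The best previous bound was $\sO(l^{\omega-1}m^2n)$. The algorithm is randomized over an arbitrary finite field and deterministic in any fixed characteristic. At a fixed rate, it lowers the cost of decoding to within $\varepsilon n$ of the Johnson radius by a factor $1/\varepsilon$.
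\end{abstract}

\end{frontmatter}

\section{Introduction}

The list decoder of \citet{sudan1997} and \citet{guruswami1999} finds a plane curve of small weighted degree that passes with multiplicity $m$ through $n$ received points, and then extracts the codewords from the curve. Finding the curve is the expensive part. The decoding radius tends to the Johnson radius only as $m$ and the bound $l$ on the $y$-degree grow, so the dependence of the cost on these two parameters is of basic interest.

\citet{lee2008} obtained the curve by converting explicit generators of a module into a Gr\"obner basis. This takes $O(l^4mn^2)$ field operations, or $O(n^4k^{-2}m^5)$ for their choice of $l$ and a code of dimension $k$. Fast module reduction, as in \citet{alekhnovich2005} and \citet{beelen2010}, makes the cost quasi-linear in $n$, and \citet{cohn2015} reached $\sO(l^\omega mn)$. Here $\sO$ hides logarithmic factors, and $2<\omega\le3$ is any constant such that $R\times R$ matrices can be multiplied with $O(R^\omega)$ operations. The best bound we know of is $\sO(l^{\omega-1}m^2n)$, due to \citet{chowdhury2015} with randomization and to \citet{jnsv2016,jnsv2017} without. It is the cost of solving a general linear system with $m^2n$ equations and displacement rank $l$; see \citet{khichane2026} for the present state of that problem. The recent decoders of \citet{brakensiek2026} and \citet{jeronimo2026} go beyond the Johnson radius in large characteristic. They rest on a different interpolation problem, and their running time is a polynomial whose degree depends on the gap to capacity.

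We show that the minimal polynomial can be found, for every received vector and all $l\ge m$, with
\[
	\sO(l^{\omega-1}mn)
\]
operations. For Lee and O'Sullivan's choice of $l$ this is $\sO(m^\omega n(n/k)^{(\omega-1)/2})$. At a fixed rate the cost thus falls from $\sO(m^{\omega+1}n)$ to $\sO(m^\omega n)$, while the output may have about $m^2n/2$ coefficients. The saving comes from never imposing the $m^2n$ equations. We prove that every solution is a combination of $O(l)$ products of solutions for smaller multiplicities, and that only $O(mn)$ equations remain to be imposed on such a combination. These equations involve only a thin margin of each product, so the products need not be written out.

The closest earlier algorithm is that of \citet{trifonov2010}, who raises the interpolation ideal to the $m$th power by repeated squaring, using products of random combinations of basis elements. \citet{nielsen2014} also raise the multiplicity in stages. Both work with complete bases. Computing with leading parts only is the idea of the half-gcd algorithm, and was applied to generic bivariate ideals by \citet{hoeven2019}. Our arguments with the Frobenius map are adapted from commutative algebra, and their sources are given in Section 3. What we add is a division theorem with degree bounds suited to interpolation, and the algorithm built on it.

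Section 2 fixes the notation and states the results that we quote. Section 3 proves the division theorem. Sections 4 and 5 describe the algorithm, and Section 6 bounds its cost; the main result is Theorem \ref{thmmain}. Section 7 removes the randomness when the characteristic is fixed.

\section{List Decoding of Reed-Solomon Codes}

Let $\F$ be a finite field of characteristic $p$, let $\alpha_1,\dots,\alpha_n\in\F$ be distinct, and let $2\le k<n$. For $v\in\F^n$, let $h_v$ be the polynomial of degree less than $n$ with $h_v(\alpha_i)=v_i$. The code $\RS(n,k)$ consists of the vectors $c$ with $\deg h_c<k$. We fix a received vector $v$ and put
\[
	u=k-1,\qquad h=h_v,\qquad \eta=\prod_{i=1}^n(x-\alpha_i).
\]
The weighted degree $\wdeg$ gives $x^iy^j$ the value $i+uj$. Monomials are compared by weighted degree, and ties are broken by $y$-degree. The \emph{minimal polynomial} of a nonzero submodule of $\F[x,y]$ is its monic element with the least leading monomial.

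Let $I_{v,m}$ be the ideal of polynomials having multiplicity at least $m$ at every point $(\alpha_i,v_i)$, and let $I_{v,m,l}$ be the $\F[x]$-module of its elements of $y$-degree at most $l$. Our task is to find the minimal polynomial of $I_{v,m,l}$ for given $l\ge m\ge1$. Its use in decoding is explained by the following result of \citet{guruswami1999}.

\begin{prop}\label{propgs}
If $f\in I_{v,m}$ has $\wdeg f<m(n-e)$, then $f(x,h_c)=0$ for every codeword $c$ within Hamming distance $e$ of $v$.
\end{prop}

We work over a finite extension $\K$ of $\F$. This does not change the minimal polynomial, since the multiplicity conditions are linear equations with coefficients in $\F$. Let $I=\langle\eta,y-h\rangle\subset\K[x,y]$. \citet{lee2008} showed that the ideal of multiplicity $a$ is $I^a$. Expanding $f$ in powers of $y-h$, we deduce that
\begin{equation}\label{eqmember}
	f\in I^a\quad\Longleftrightarrow\quad \eta^a\text{ divides }f(x,h+\eta y).
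\end{equation}

For real $D>0$, comparison with the area of a triangle shows that
\begin{equation}\label{eqcount}
	\text{more than $D^2/(2u)$ monomials have weighted degree at most $D$.}
\end{equation}
Hence $I$ has a nonzero element of weighted degree at most $\sqrt{2nu}$. Taking its $m$th power, we see that the minimal polynomial of $I^m$ has $y$-degree at most $m\sqrt{2n/u}$. A larger $l$ can therefore be replaced by $\floor{m\sqrt{2n/u}}$, and we assume from now on that this has been done. Put
\[
	\theta=l/m,\qquad\delta=\ceil{3n/\theta}.
\]
From $1\le\theta\le\sqrt{2n/u}$ we get
\begin{equation}\label{equnits}
	u\theta\le 2n/\theta,\qquad u+1\le\delta,\qquad u\theta\le\delta,\qquad 3n\le\theta\delta\le5n.
\end{equation}
One unit of multiplicity will correspond to $\theta$ units of $y$-degree and to $\delta$ units of weighted degree.

The symbol $\sO$ hides powers of $\log(mn)$. We use the standard quasi-linear algorithms for polynomials \citep{gathen2013}. In particular, $R\times R$ polynomial matrices of degree $d$ are multiplied with $\sO(R^\omega d)$ operations. We need one more algorithm. Given a shift $(s_1,\dots,s_R)\in\mathbb{Z}^R$, the \emph{shifted degree} of a nonzero $c\in\K[x]^R$ is $\max_i(\deg c_i+s_i)$, and its \emph{pivot} is the last index at which the maximum is attained.

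\begin{prop}[{\citealp[Theorem 1.3]{jnsv2016}}]\label{propjnsv}
Consider finitely many congruences $\sum_{i=1}^Rc_i\Phi_{ij}\equiv0\pmod{\mu_j}$, where each $\mu_j$ is a power of $x$ or of $\eta$ and $\deg\Phi_{ij}<\deg\mu_j$. Let $\sigma=\sum_j\deg\mu_j$. For any shift, a basis of the module of solutions whose $i$th element has pivot $i$ can be computed deterministically with $\sO(R^{\omega-1}(R+\sigma))$ operations in $\K$.
\end{prop}

The cited theorem takes as input the Taylor expansions of $\Phi_{ij}$ at the roots of $\mu_j$, which cost $\sO(R\sigma)$ operations. Having distinct pivots, the basis is a Gr\"obner basis. So a solution with pivot $i$ has shifted degree at least that of the $i$th basis element.

\section{Frobenius Perspective}

For a triple $\tau=(a,b,D)$ of nonnegative integers, define the $\K$-vector space
\[
	L(\tau)=\set{f\in I^a\mid\ydeg f\le b,\ \wdeg f\le D}.
\]
The product of two spaces of polynomials means the span of the products of their elements. Thus $L(\tau_1)L(\tau_2)\subset L(\tau_1+\tau_2)$. Our aim is an approximate converse of this inclusion.

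Let $q$ be a power of $p$. As $\K$ is perfect, each $f\in\K[x,y]$ has a unique expression
\[
	f=\sum_{0\le i,j<q}x^iy^j(f_{ij})^q.
\]
We call the $f_{ij}$ the \emph{$q$-components} of $f$. They are additive in $f$, and $(g^qf)_{ij}=gf_{ij}$. This decomposition is a standard tool in the theory of test ideals \citep{blickle2008}.

\begin{lem}\label{lemcomp}
We have $\ydeg f_{ij}\le(\ydeg f)/q$ and $\wdeg f_{ij}\le(\wdeg f)/q$. If $f\in I^{q(a+1)-1}$, then $f_{ij}\in I^a$.
\end{lem}

\begin{pf}
Different summands $x^iy^j(f_{ij})^q$ share no monomial, which gives the degree bounds. Fix one of the points $(\alpha_s,v_s)$, and expand $f$ in products $(x-\alpha_s)^{e_1}(y-v_s)^{e_2}$ with $e_1+e_2\ge q(a+1)-1$. Then
\[
	\floor{e_1/q}+\floor{e_2/q}\ge\frac{q(a+1)-1-2(q-1)}{q}>a-1.
\]
So $f$ is a sum of polynomials $g^qg'$ in which $g$ has multiplicity at least $a$ at the point. The same multiplicity bound holds for $f_{ij}$, which is the sum of the $gg'_{ij}$.
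\end{pf}

\begin{exmp}\normalfont
Let $p=q=2$, and let $J$ be the ideal generated by the squares of the elements of $I^a$. The lemma says that $I^{2a+1}\subset J$. The codimension of $J$ is four times that of $I^a$, namely $2na(a+1)$, and the codimension of $I^{2a+1}$ is $n(a+1)(2a+1)$. Hence only $n(a+1)$ linear conditions are needed to pass from $J$ to $I^{2a+1}$.
\end{exmp}

For large $p$ we cannot afford to compute $p$th powers. We shall use the Frobenius map only in a proof, and compute with three random polynomials instead. Following \citet{northcott1954}, we say that $A_1,A_2,A_3\in V$ form a \emph{reduction} of a space $V$ of polynomials if
\[
	V^N=A_1V^{N-1}+A_2V^{N-1}+A_3V^{N-1}\quad\text{for all large $N$}.
\]
The next lemma is a quantitative form of Noether normalization.

\begin{lem}\label{lemred}
Let $V$ be a space of polynomials of total degree at most $\Delta$, where $\Delta\ge1$. Three independent uniform elements of $V$ form a reduction with probability at least $1-3\Delta^2/|\K|$.
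\end{lem}

\begin{pf}
We may assume $V\neq0$. Over the algebraic closure of $\K$, a basis of $V$ defines a rational map from the affine plane to a projective space. The closure $X$ of its image is irreducible of dimension $e\le2$, and its homogeneous coordinate ring is obtained from $\bigoplus_NV^N$ by extension of scalars. A general linear space of codimension $e$ meets $X$ in $\deg X$ distinct points, all in the image. Therefore the zero set in the plane of some $e$ polynomials of degree at most $\Delta$ has at least $\deg X$ irreducible components. B\'ezout's inequality \citep{heintz1983} gives $\deg X\le\Delta^2$.

Regard $A_1,A_2,A_3$ as linear forms on $X$. By B\'ezout's inequality again, the set $X_s=X\cap\set{A_1=\dots=A_s=0}$ has at most $\Delta^2$ irreducible components. Choose a point on each. The form $A_{s+1}$ vanishes at a given point with probability at most $1/|\K|$. So, except with probability $\Delta^2/|\K|$, it vanishes identically on no component of $X_s$. If this holds for $s=0,1,2$, then $X_3$ is empty. By the Nullstellensatz, the ideal generated by $A_1,A_2,A_3$ in $\bigoplus_NV^N$ then contains $V^N$ for all large $N$.
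\end{pf}

We fix the constants
\[
	r=\ceil{3^{\omega/(\omega-2)}}\ge27,\qquad\kappa=2r.
\]
To a triple $\tau=(a,b,D)$ with $a>2r$ we attach the two smaller triples
\begin{equation}\label{eqchildren}
\begin{split}
	\tau'&=(a',b',D')=(\ceil{a/r}-2,\ \floor{b/r},\ \floor{D/r}),\\
	\tau''&=(a'',b'',D'')=(3a'-1,\ 3b'+r,\ 3D'+r(u+1)).
\end{split}
\end{equation}
Note that $a'\ge1$ and $a/r-2\le a'<a/r-1$. For $\nu\in\mathbb{N}^3$, we write $A^\nu=A_1^{\nu_1}A_2^{\nu_2}A_3^{\nu_3}$ and $|\nu|=\nu_1+\nu_2+\nu_3$.

The following division theorem is the basis of our algorithm. It is a version, with degree bounds, of the theorems of Skoda and Brian\c con-Skoda. The pigeonhole step comes from their proofs in characteristic $p$ by \citet{hochster1990} and \citet{hara2004}.

\begin{prop}\label{propdiv}
If $A_1,A_2,A_3$ form a reduction of $L(\tau')$, then
\[
	L(\tau)\subset\sum_{|\nu|=r-3}A^\nu L(\tau'').
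\]
\end{prop}

\begin{pf}
Let $V=L(\tau')$ and $f\in L(\tau)$. Take a large power $q$ of $p$, and write $q=re+e_0$ with $0\le e_0<r$. Since $a/r>a'+1$, we have $ae\ge q(a'+1)$ when $q$ is large. By Lemma \ref{lemcomp}, all $q$-components of $f^e$ lie in $V$. Thus $f^e\in\Pi V^q$, where $\Pi$ is spanned by the $x^iy^j$ with $i,j<q$. It follows that
\[
	f^q\in f^{e_0}\Pi^rV^{rq}.
\]
For large $q$, the reduction property gives $V^{rq}=\sum_{|\mu|=(r-1)q}A^\mu V^q$. For each such $\mu$,
\[
	\sum_{s=1}^3\floor{\mu_s/q}\ge\frac{(r-1)q-3(q-1)}{q}>r-4,
\]
so $\mu\ge q\nu$ componentwise for some $\nu$ with $|\nu|=r-3$. Hence
\begin{equation}\label{eqdiv}
	f^q=\sum_{|\nu|=r-3}(A^\nu)^qH_\nu\quad\text{with}\quad H_\nu\in f^{e_0}\Pi^rV^{3q}.
\end{equation}
Each $H_\nu$ lies in $I^{3a'q}$. If $q>r\max(b,D)$, then moreover
\[
	\ydeg H_\nu<q(1+r+3b'),\qquad\wdeg H_\nu<q(1+r(u+1)+3D').
\]
By Lemma \ref{lemcomp}, the $q$-component $(H_\nu)_{00}$ lies in $L(\tau'')$. Taking this component on both sides of \eqref{eqdiv} yields $f=\sum_\nu A^\nu(H_\nu)_{00}$.
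\end{pf}

The algorithm will also need to know that the weighted degrees occurring in $L(\tau)$ lie in a short interval. There are more than $n$ monomials $x^iy^j$ with $i\le2n/\theta$ and $j\le\theta/2$. So by \eqref{equnits} there is a nonzero $G\in I$ with
\[
	\ydeg G\le\theta/2,\qquad\wdeg G\le\delta.
\]
Let $d_a$ be the least weighted degree of a nonzero $f\in I^a$ with $\ydeg f\le\theta a$, and let $\gamma=\inf_{a\ge1}d_a/a$. Then $0\le\gamma\le\delta$. Neither $G$ nor $\gamma$ will be computed. The first assertion below is an inequality of Waldschmidt-Skoda type, proved by the method of \citet{hochster2002}; see also \citet{ein2001}.

\begin{lem}\label{lemgamma}
For all $a\ge0$ we have $d_a\le\gamma a+2\delta$. If $f\in I^a$ is nonzero and $\ydeg f\le\theta(a+\kappa)$, then $\wdeg f\ge\gamma a-2\kappa\delta$.
\end{lem}

\begin{pf}
For $a\le1$ the first assertion follows by considering $G^a$. Let $a\ge2$ and $\epsilon>0$. Choose $s\ge1$ and a nonzero $f\in I^s$ with $\ydeg f\le\theta s$ and $\wdeg f\le(\gamma+\epsilon)s$. Put $e=\ceil{q(a-1)/s}$, and let $g$ be a nonzero $q$-component of $f^e$. By Lemma \ref{lemcomp}, $g\in I^{a-2}$ and
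\[
	\ydeg g\le\theta(a-1+s/q),\qquad\wdeg g\le(\gamma+\epsilon)(a-1+s/q).
\]
Degrees are integers. Taking $\epsilon$ small and then $q$ large, we therefore get $\ydeg g\le\theta(a-1)$ and $\wdeg g\le\gamma(a-1)$. Now $gG^2$ shows that $d_a\le\gamma a+2\delta$.

For the second assertion, $fG^{2\kappa}$ lies in $I^{a+2\kappa}$ and has $y$-degree at most $\theta(a+2\kappa)$. Hence $\wdeg f+2\kappa\delta\ge\gamma(a+2\kappa)\ge\gamma a$.
\end{pf}

We call $\tau=(a,b,D)$ \emph{admissible} if
\[
	1\le a\le m,\qquad b\le\theta(a+\kappa),\qquad D\le\gamma a+\kappa\delta.
\]
In that case $b=O(a\theta)$ and $D=O(a\delta)$.

\begin{cor}\label{corwindow}
Let $\tau$ be admissible. Every nonzero $f\in L(\tau)$ satisfies $\wdeg f\ge D-3\kappa\delta$. If $a>2r$, then $\tau'$ and $\tau''$ are admissible.
\end{cor}

\begin{pf}
The first claim is immediate from Lemma \ref{lemgamma}. From $a/r\le a'+2$, $\kappa=2r$ and $\gamma\le\delta$, we get $b'\le\theta(a'+4)$ and $D'\le\gamma a'+4\delta$. Using \eqref{equnits}, we then get $b''\le\theta(a''+13+r)$ and $D''\le\gamma a''+(13+r)\delta$. Finally $13+r\le\kappa$.
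\end{pf}

\section{A Truncated Gr\"obner Basis Algorithm}

A \emph{truncated basis} of $L(\tau)$ is a list of nonzero $f_i\in L(\tau)$ with the following two properties. The leading monomials of the $f_i$ have distinct $y$-degrees, and the leading monomial of each nonzero element of $L(\tau)$ is one of them times a power of $x$. Such a list has at most $b+1$ members. By division, the elements of $L(\tau)$ are exactly the sums
\begin{equation}\label{eqcomb}
	\sum_ic_if_i,\qquad c_i\in\K[x],\quad\deg c_i\le D-\wdeg f_i,
\end{equation}
and the $c_i$ are unique. If $\tau$ is admissible, then $\deg c_i\le3\kappa\delta$ by Corollary \ref{corwindow}.

Each $f_i$ may have on the order of $a^2n$ coefficients, so we store only a part of it. The \emph{margin of depth $t$} of $f$ in $L(\tau)$ consists of
\begin{enumerate}
\item[M1.] the polynomial $\eta^{-a}f(x,h+\eta y)$ modulo $\eta^t$;
\item[M2.] the terms of $f$ of $y$-degree greater than $b-t\theta$;
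\item[M3.] the terms of $f$ of weighted degree greater than $D-t\delta$.
\end{enumerate}
The first part makes sense by \eqref{eqmember}. Its $y$-degree is less than $a+t$, because the coefficient of $y^j$ in $f(x,h+\eta y)$ is divisible by $\eta^j$. We say that $\tau$ and $\tau_0=(a_0,b_0,D_0)$ are \emph{$\beta$-close}, for an integer $\beta$, if
\[
	|a-a_0|\le\beta,\qquad|b-b_0|\le\beta\theta,\qquad|D-D_0|\le\beta\delta.
\]

\begin{lem}\label{lemmargin}
Let $1\le a\le m$. Suppose that the triples below have entries $O(a)$, $O(a\theta)$, $O(a\delta)$, and that the depths are $O(\log 2m)$.
\begin{enumerate}
\item[\textup{(a)}] The margins of depth $t$ of $f$ in $L(\tau_1)$ and of $g$ in $L(\tau_2)$ give that of $fg$ in $L(\tau_1+\tau_2)$, with $\sO(a\theta\delta)$ operations.
\item[\textup{(b)}] If $\tau_1$ and $\tau_2$ are $\beta$-close and $f\in L(\tau_1)\cap L(\tau_2)$, then the margin of depth $t+\beta$ of $f$ in $L(\tau_1)$ gives its margin of depth $t$ in $L(\tau_2)$, with $\sO(a\theta\delta)$ operations.
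\item[\textup{(c)}] Suppose that the margins of depth $t$ of $O(a\theta)$ polynomials $g_j$ in $L(\tau_0)$ are known. For any $O(a\theta)$ sums $\sum_jc_jg_j$ with $c_j\in\K[x]$ and $\deg c_j\le\Gamma=O(\delta)$, their margins of depth $t$ in $L(\tau_0+(0,0,\Gamma))$ can be found with $\sO((a\theta)^\omega\delta)$ operations in all.
\end{enumerate}
\end{lem}

\begin{pf}
Index the terms in M3 by weighted degree and $y$-degree. Then each of the three parts occupies a rectangle of $\sO(a\theta\delta)$ coefficients, since $n\le\theta\delta$.

For (a), M1 is multiplicative. A term of $fg$ within a given distance of the bound on the $y$-degree arises only from terms of $f$ and $g$ within that distance of their own bounds, and the same is true for the weighted degree. So three truncated bivariate products suffice. For (b), we multiply or exactly divide M1 by a power of $\eta$ with exponent at most $\beta$, and discard terms from M2 and M3.

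For (c), note that $c_j\in L(0,0,\Gamma)$. By (a), the required margins are obtained by forming the same combinations of the given margins and truncating. Write each given margin as a row of polynomials in $x$, one for each power of $y$ in each part, removing the known powers of $x$ in M3. Cut the entries into pieces of length $\delta$. The row then has $\sO(a\theta)$ entries, so the task is a product of polynomial matrices of dimensions $\sO(a\theta)$ and degree $O(\delta)$.
\end{pf}

The next algorithm finds a truncated basis from generators that are known only through their margins.

\textbf{Algorithm T.} Fix a constant integer $\beta\ge1$. The input is an admissible triple $\tau$, a depth $t\ge1$, a triple $\tau_0$ that is $\beta$-close to $\tau$, and the margins of depth $t+2\beta+3\kappa$ of polynomials $g_1,\dots,g_R$ in $L(\tau_0)$. It is assumed that $R=O(a\theta)$ and that
\begin{equation}\label{eqspan}
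	\text{every $f\in L(\tau)$ is a sum $\textstyle\sum_jc_jg_j$ with $c_j\in\K[x]$ and $\deg c_j\le\beta\delta$.}
\end{equation}

\begin{enumerate}
\item[T1.] Put $\Gamma=(\beta+3\kappa)\delta$ and $Z=D-\Gamma$. For $0\le s\le b$, put $z_s=\max(0,Z-us)$, and define $g_{js}\in\K[x]$ so that $x^{z_s}g_{js}y^s$ is the sum of the terms of $g_j$ of $y$-degree $s$ and weighted degree at least $Z$.
\item[T2.] Form the following congruences in the unknowns $c_1,\dots,c_R,w_0,\dots,w_b\in\K[x]$, where $[y^s]$ extracts the coefficient of $y^s$:
\begin{align}
	\textstyle\sum_jc_j\,[y^s]\bigl(\eta^{-a_0}g_j(x,h+\eta y)\bigr)&\equiv0\pmod{\eta^{a-a_0}},&&0\le s<a,\label{eqc1}\\
	\textstyle\sum_jc_j\,[y^s]g_j&\equiv0\pmod{x^{D_0+\Gamma+1}},&&b<s\le b_0,\label{eqc2}\\
	\textstyle\sum_jc_jg_{js}&\equiv w_s\pmod{x^{3\Gamma+1}},&&0\le s\le b.\label{eqc3}
\end{align}
Omit \eqref{eqc1} if $a\le a_0$.
\item[T3.] Compute a basis of solutions by Proposition \ref{propjnsv}, with the unknowns in the order listed, with shift $Z$ for each $c_j$, and with shift $z_s+us$ for $w_s$.
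\item[T4.] Keep the basis elements that have shifted degree at most $D$ and pivot at some $w_s$. For each of them return the row $(c_j)$, the leading term of $x^{z_s}w_sy^s$, and the margin of depth $t$ of $\sum_jc_jg_j$ in $L(\tau)$.
\end{enumerate}

\begin{prop}\label{propT}
The polynomials $\sum_jc_jg_j$ kept in step \textup{T4} form a truncated basis of $L(\tau)$. The returned terms are their leading terms, and $\deg c_j\le\Gamma$. All steps can be carried out from the given margins.
\end{prop}

\begin{pf}
The given depth exceeds $2\beta+3\kappa$, while $a-a_0\le\beta$, $b_0-b\le\beta\theta$ and $D_0-Z\le(2\beta+3\kappa)\delta$. So the data in \eqref{eqc1}, \eqref{eqc2} and \eqref{eqc3} can be read from M1, M2 and M3, respectively.

To a vector $(c,w)$ attach the polynomials
\[
	f=\sum_jc_jg_j,\qquad\hat f=\sum_sx^{z_s}w_sy^s.
\]
The shifted degree of the part $w$ is $\wdeg\hat f$, and its pivot is the $y$-degree of the leading monomial of $\hat f$. Suppose that $\ydeg f\le b$ and that \eqref{eqc3} holds with equality. Then $f-\hat f$ comes only from the terms of the $g_j$ of weighted degree less than $Z$, so
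\begin{equation}\label{eqerror}
	\wdeg(f-\hat f)<Z+\max_j\deg c_j.
\end{equation}
The right side is the shifted degree of the part $c$.

Let $(c,w)$ be kept in T4. All shifts are at least $Z$, so its entries have degree at most $\Gamma$. Also $\deg g_{js}\le D_0-Z\le2\Gamma$. Hence \eqref{eqc2} and \eqref{eqc3} are equalities, and $\ydeg f\le b$. By \eqref{eqc1} and \eqref{eqmember}, $f\in I^a$. As the pivot is in $w$, the right side of \eqref{eqerror} is at most $\wdeg\hat f$. Thus $f$ has the same leading term as $\hat f$, and $f\in L(\tau)$. Distinct pivots give leading monomials of distinct $y$-degrees. The triple $\tau_0+(0,0,\Gamma)$ is $(2\beta+3\kappa)$-close to $\tau$, so Lemma \ref{lemmargin}(c) and (b) provide the margin of $f$.

Conversely, let $f\in L(\tau)$ be nonzero, with leading monomial of $y$-degree $s$. Choose $c$ as in \eqref{eqspan}, and define $w$ by equality in \eqref{eqc3}. Then $(c,w)$ is a solution. By Corollary \ref{corwindow},
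\[
	Z+\max_j\deg c_j\le D-3\kappa\delta\le\wdeg f.
\]
So \eqref{eqerror} shows that $\hat f$ has the same leading term as $f$. Since the $w_s$ are listed after the $c_j$, the solution $(c,w)$ has pivot $w_s$ and shifted degree $\wdeg f$. The basis element with pivot $w_s$ therefore has shifted degree at most $\wdeg f\le D$. It is kept in T4, and the leading monomial of $f$ is a power of $x$ times that of its polynomial.
\end{pf}

\section{An Interpolation Algorithm}

Proposition \ref{propdiv} supplies the generators that Algorithm T needs. Each call of the following recursive algorithm keeps its data, so that any one element of $L(\tau)$ can later be written out by Algorithm E.

\textbf{Algorithm B.} Given an admissible triple $\tau$ and a depth $t\ge1$, it finds the leading terms and the margins of depth $t$ of a truncated basis of $L(\tau)$.

\begin{enumerate}
\item[B1.] If $a\le2r$, take the generators $1,y,\dots,y^b$ and $\tau_0=(0,b,ub)$. Compute their margins of depth $t+9\kappa$ directly, and go to B5.
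\item[B2.] Call Algorithm B for $\tau'$ and for $\tau''$, with depth $t+12\kappa$. Denote the two bases by $(f_i')$ and $(f_j'')$.
\item[B3.] Draw independent uniform elements $A_1,A_2,A_3$ of $L(\tau')$ by choosing their coefficients in \eqref{eqcomb} at random. Compute their margins of depth $t+9\kappa$ in $L(\tau')$. Also write out $A_1,A_2,A_3$ in full by Algorithm E, and store them.
\item[B4.] Take the generators $A^\nu f_j''$ with $|\nu|=r-3$, and $\tau_0=(r-3)\tau'+\tau''$. Compute their margins of depth $t+9\kappa$ by Lemma \ref{lemmargin}(a).
\item[B5.] Apply Algorithm T with $\beta=3\kappa$. Store the matrix $U$ whose rows express the basis in terms of the generators.
\end{enumerate}

\textbf{Algorithm E.} Given a finished call of Algorithm B for $\tau$, with basis $(f_i)$, and a row $c$ of polynomials in $x$, it writes out $\sum_ic_if_i$ in full.

\begin{enumerate}
\item[E1.] Compute $\tilde c=cU$. If $a\le2r$, return $\sum_j\tilde c_jy^j$.
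\item[E2.] For each $\nu$, obtain $H_\nu=\sum_j\tilde c_{\nu j}f_j''$ by applying Algorithm E to the call for $\tau''$.
\item[E3.] Return $\sum_\nu A^\nu H_\nu$.
\end{enumerate}

Algorithm E is correct by the definition of $U$. Call a run \emph{lucky} if every execution of B3 draws a reduction of $L(\tau')$.

\begin{prop}\label{propB}
In a lucky run, Algorithm B is correct.
\end{prop}

\begin{pf}
We use induction on $a$ and check the assumptions of Algorithm T. For $\beta=3\kappa$, the depth that it requires is $t+9\kappa$. If $a\le2r=\kappa$, then admissibility and \eqref{equnits} give $D\le2\kappa\delta$ and $ub\le2\kappa\delta$. Hence $(0,b,ub)$ is $\beta$-close to $\tau$, and \eqref{eqspan} holds.

Let $a>2r$. By Corollary \ref{corwindow}, $\tau'$ and $\tau''$ are admissible, so B2 yields truncated bases. The coefficients drawn in B3 have degree at most $3\kappa\delta$. The margins of $A_1,A_2,A_3$ are thus available from Lemma \ref{lemmargin}(c) and (b), with a loss of $3\kappa$ in depth. By \eqref{eqchildren},
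\[
	\tau_0=(ra'-1,\ rb'+r,\ rD'+r(u+1)),
\]
which is $(2r+1)$-close to $\tau$. There are at most $\binom{r-1}{2}(b''+1)=O(a\theta)$ generators. Finally, Proposition \ref{propdiv} writes each $f\in L(\tau)$ as $\sum_\nu A^\nu H_\nu$ with $H_\nu\in L(\tau'')$, and each $H_\nu$ is a combination of the $f_j''$ with coefficients of degree at most $3\kappa\delta$. This proves \eqref{eqspan}.
\end{pf}

It remains to find a degree bound $D$ that is large enough for $L(m,l,D)$ to be nonzero, yet small enough to be admissible. We obtain it from the answer for half the multiplicity.

\textbf{Algorithm I.} Given $v$, $m$ and $l$, it computes the minimal polynomial of $I_{v,m,l}$.

\begin{enumerate}
\item[I1.] Compute $\eta$ and $h$. Choose $\K$ of least degree over $\F$ with $|\K|\ge24m(m+\kappa)^2\delta^2$. Set $d\leftarrow0$.
\item[I2.] For $i=\floor{\log_2m},\dots,1,0$ in turn, put $a=\floor{m/2^i}$, call Algorithm B for $(a,\floor{\theta a},2d+\delta)$ with depth $1$, and replace $d$ by the least weighted degree in the resulting basis.
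\item[I3.] By Algorithm E, write out the element of the last basis that has the least leading monomial. Make it monic, and call it $Q$.
\item[I4.] Return $Q$ if it is a nonzero element of $\F[x,y]$ with $\ydeg Q\le l$ and $\eta^m$ divides $Q(x,h+\eta y)$. Otherwise report failure.
\end{enumerate}

\begin{prop}\label{propI}
A lucky run of Algorithm I returns the minimal polynomial of $I_{v,m,l}$. A run is lucky with probability at least $3/4$.
\end{prop}

\begin{pf}
We claim that the pass of I2 with multiplicity $a$ ends with $d=d_a$. By induction it starts with $d=d_{\bar a}$, where $\bar a=\floor{a/2}$; for the first pass this is $d_0=0$. If $f$ attains $d_{\bar a}$, then $f^2G^{a-2\bar a}$ shows that $d_a\le2d+\delta$. On the other hand, Lemma \ref{lemgamma} gives $2d+\delta\le\gamma a+5\delta$. So the triple is admissible and its space is nonzero, and the claim follows from Proposition \ref{propB}. The last triple has $a=m$ and $\floor{\theta a}=l$. Its space contains the minimal polynomial, which is therefore found in I3.

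Since $1+a'+a''\le a$, a call of Algorithm B with multiplicity $a$ involves at most $a$ calls in all. So B3 is executed at most $2m$ times. Given that all earlier executions drew reductions, the current one draws uniformly from a space of polynomials of total degree at most $(m+\kappa)\delta$. By Lemma \ref{lemred}, the run is unlucky with probability at most $6m(m+\kappa)^2\delta^2/|\K|\le1/4$.
\end{pf}

\section{Complexity of the Interpolation Algorithm}

We count the operations in $\K$ in a lucky run. The recursion in Algorithm B has $O(\log 2m)$ levels, and each level adds a constant to the depth of the margins. So Lemma \ref{lemmargin} applies throughout. All hidden logarithmic factors below are bounded by one fixed power of $\log(mn)$.

Consider first Algorithm T. It has $O(a\theta)$ unknowns. There are at most $a$ congruences \eqref{eqc1}, with moduli of degree $O(n)$. There are $O(\theta)$ congruences \eqref{eqc2}, with moduli of degree $O(a\delta)$, and $O(a\theta)$ congruences \eqref{eqc3}, with moduli of degree $O(\delta)$. Thus $\sigma=O(a\theta\delta)=O(an)$. By Proposition \ref{propjnsv} and Lemma \ref{lemmargin}, Algorithm T takes
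\begin{equation}\label{eqcostT}
	\sO((a\theta)^\omega\delta)
\end{equation}
operations.

Next let $X(a)$ bound the cost of Algorithm E at multiplicity at most $a$. It is first called with a row of degree $O(\delta)$, and each level adds $O(\delta)$ to this degree, which therefore stays $\sO(\delta)$. Step E1 takes $\sO((a\theta)^2\delta)$ operations. Step E3 makes a constant number of products of polynomials of $y$-degree $O(a\theta)$ and $x$-degree $\sO(a\delta)$. Hence
\[
	X(a)\le\binom{r-1}{2}X(3a/r)+\sO(a^2\theta^2\delta).
\]
The constant $r$ was chosen so that $\binom{r-1}{2}(3/r)^\omega\le3^\omega r^{2-\omega}/2\le1/2$. It follows that $X(a)=\sO(a^\omega\theta^2\delta)$, which is within \eqref{eqcostT}.

Now let $Y(a)$ bound the cost of Algorithm B in the same way. In B1, the powers $(h+\eta y)^j$ are computed one after another modulo a power of $\eta$, with $\sO(\theta n)$ operations. Step B3 uses Lemma \ref{lemmargin} and three calls of Algorithm E. Step B4 makes $O(a\theta)$ products of margins. Each of these steps is within \eqref{eqcostT}, so
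\[
	Y(a)\le Y(a/r)+Y(3a/r)+\sO((a\theta)^\omega\delta).
\]
As $(1/r)^\omega+(3/r)^\omega<1/2$, we get $Y(a)=\sO((a\theta)^\omega\delta)$.

Summing over the passes of I2 and adding I3 gives $\sO(l^\omega\delta)$ operations. This is $\sO(l^{\omega-1}mn)$, because $l\delta\le5mn$ by \eqref{equnits}. The test in I4 is a linear substitution in a polynomial of degree at most $l$ over $\K[x]/\langle\eta^m\rangle$, and takes $\sO(lmn)$ operations.

\begin{thm}\label{thmmain}
Let $\F$ be any finite field, let $2\le k<n$, and let $l\ge m\ge1$. There is a randomized algorithm that, for every $v\in\F^n$, uses $\sO(l^{\omega-1}mn)$ operations in $\F$ and either reports failure or returns a nonzero element of $I_{v,m,l}$. With probability at least $1/2$, it returns the minimal polynomial of $I_{v,m,l}$.
\end{thm}

\begin{pf}
Run Algorithm I, and report failure if some step cannot be carried out or if the above bound on the number of operations is exceeded. By I4 and \eqref{eqmember}, any returned polynomial is a nonzero element of $I_{v,m,l}$. The degree of $\K$ over $\F$ is $O(\log(mn))$, so an operation in $\K$ costs $\sO(1)$ operations in $\F$. If $\K\ne\F$, then $|\F|$ is polynomially bounded in $mn$. In that case random trials find a defining polynomial for $\K$ with $\sO(1)$ operations and with probability at least $3/4$ \citep[Section 14.9]{gathen2013}. Proposition \ref{propI} completes the proof.
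\end{pf}

Keeping the smallest output of $j$ runs reduces the error probability to $2^{-j}$. For decoding there is no error at all, since only the degree of the output matters.

\begin{cor}\label{cordecode}
Suppose that more than $nm(m+1)/2$ monomials have $y$-degree at most $l$ and weighted degree less than $m(n-e)$. Then all codewords of $\RS(n,k)$ within distance $e$ of $v$ can be listed with an expected number of $\sO(l^{\omega-1}mn+lmn\log|\F|)$ operations in $\F$. In particular, at a fixed rate $\rho=k/n$, decoding up to $(1-\sqrt\rho-\varepsilon)n$ errors takes an expected number of
\[
	\sO(\varepsilon^{-\omega}n+\varepsilon^{-2}n\log|\F|)
\]
operations.
\end{cor}

\begin{pf}
The multiplicity conditions are $nm(m+1)/2$ linear equations, so the minimal polynomial has weighted degree less than $m(n-e)$. Repeat the algorithm until it returns some $Q$ satisfying this bound. By Proposition \ref{propgs}, it suffices to find the roots of $Q$ of degree less than $k$ and to test them.

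\citet[Theorem 1.2 and Section 2]{neiger2017} describe the power series roots of $Q$ modulo $x^N$ as a union of at most $l$ sets $\phi_i+x^{t_i}\F[[x]]$, with an expected number of $\sO(Nl\log|\F|)$ operations. Take $j=\ceil{\log_2(l+1)}$ and $N=\wdeg Q+lj+1$. Then a polynomial of degree at most $u+j$ that is a root modulo $x^N$ is an exact root. Suppose that a root $\phi$ of degree less than $k$ lies in the $i$th set. If $t_i\le u$, then all $\phi+x^ug$ with $\deg g<j$ are roots, and there are more than $l$ of them. This is impossible, so $t_i\ge k$ and $\phi=\phi_i\bmod x^k$. Since $N=\sO(mn)$, the first assertion follows.

For the second, take $m=\ceil{1/\varepsilon}$ and $l=\floor{m\sqrt{2n/u}}=O(1/\varepsilon)$. By \eqref{eqcount}, more than $nm(m+1)/2$ monomials have weighted degree at most $\sqrt{num(m+1)}$. This number is less than $mn(\sqrt\rho+\varepsilon)$, and these monomials have $y$-degree at most $l$.
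\end{pf}

With the earlier interpolation algorithms, the first term of the last bound is $\varepsilon^{-\omega-1}n$.

\section{A Special Case}

We now let the characteristic $p$ be a constant, as it is for codes over $\F_{2^s}$. Then $p$th powers are affordable, and Lemma \ref{lemcomp} can take the place of Proposition \ref{propdiv}. No random choice and no field extension is needed.

\begin{thm}\label{thmdet}
Fix a prime $p$. Over finite fields $\F$ of characteristic $p$, the minimal polynomial of $I_{v,m,l}$ can be computed deterministically with $\sO(l^{\omega-1}mn)$ operations in $\F$, for all $2\le k<n$, $l\ge m\ge1$ and $v\in\F^n$.
\end{thm}

\begin{pf}
Take $\K=\F$ and $\beta=4\kappa p$. We modify Algorithms B and E, and keep steps I2 and I3.

Let $\tau$ be admissible. If $a\le2p$, apply Algorithm T to $1,y,\dots,y^b$ as before. Its assumptions hold because $D$ and $ub$ are at most $(2p+\kappa)\delta\le\beta\delta$. If $a>2p$, put
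\[
	\tau^*=(a^*,b^*,D^*)=(\floor{(a+1)/p}-1,\ \floor{b/p},\ \floor{D/p}).
\]
Then $a^*\ge1$ and $a/p-2\le a^*\le a/p$. As $2+\kappa/p\le\kappa$, the triple $\tau^*$ is admissible. Compute a truncated basis $(f_\nu^*)$ of $L(\tau^*)$ recursively, with margins of depth $t+2\beta+3\kappa$. Take the $O(a\theta)$ generators $y^j(f_\nu^*)^p$ with $0\le j<p$. They lie in $L(\tau_0)$ for
\[
	\tau_0=p\tau^*+(0,\ p-1,\ (p-1)u),
\]
which is $2p$-close to $\tau$, and Lemma \ref{lemmargin}(a) gives their margins. By Lemma \ref{lemcomp}, the $p$-components of any $f\in L(\tau)$ lie in $L(\tau^*)$. So $f_{ij}=\sum_\nu c_{ij\nu}f_\nu^*$ with $\deg c_{ij\nu}\le3\kappa\delta$, and
\[
	f=\sum_{j,\nu}\Bigl(\sum_{i<p}x^ic_{ij\nu}^p\Bigr)\,y^j(f_\nu^*)^p.
\]
The coefficients have degree at most $\beta\delta$, which proves \eqref{eqspan}. Algorithm T thus yields a truncated basis of $L(\tau)$. The cost satisfies $Y(a)\le Y(a/p)+\sO((a\theta)^\omega\delta)$, so step I2 takes $\sO(l^\omega\delta)$ operations.

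It remains to write out $Q$. In the last pass of I2, let $(f_\nu^{(i)})$ be the basis at level $i$ of the recursion, level $0$ being the top. Its multiplicity lies between $1$ and $m/p^i$, so it has $O(l/p^i)$ elements. For $i=0,1,\dots$ we maintain an expression
\[
	Q=\sum_{0\le J<p^i}y^J\sum_\nu c_{J\nu}\,(f_\nu^{(i)})^{p^i},\qquad c_{J\nu}\in\F[x],\quad\deg c_{J\nu}=O(p^i\delta).
\]
The matrix stored at level $i$ gives $f_\nu^{(i)}=\sum_{j,\mu}U_{\nu,j\mu}\,y^j(f_\mu^{(i+1)})^p$, with entries of degree $O(\delta)$. Raising this identity to the power $p^i$ and substituting it gives the expression for $i+1$. The degree bound is preserved, as the increments form a geometric series. At the bottom level the generators are powers of $y$, and the same substitution gives $Q$ in full.

Each substitution raises the entries of $U$ to the power $p^i$, which is done coefficient by coefficient. It then multiplies a $p^i\times O(l/p^i)$ matrix by an $O(l/p^i)\times O(l/p^i)$ matrix, in degree $O(p^i\delta)$. Even with classical matrix multiplication this takes $\sO(l^2\delta)$ operations. There are $O(\log 2m)$ levels, so the total cost is $\sO(l^\omega\delta)=\sO(l^{\omega-1}mn)$.
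\end{pf}

\section{Conclusion}

The interpolation problem with multiplicity $m$ has about $m^2n/2$ equations, but all except $O(mn)$ of them can be inherited from smaller multiplicities. This saves a factor $m$ over the previous bound. The result is asymptotic. The constants in Section 5 are large, and we have not implemented either algorithm.

Some limits should be kept in mind. We compute the minimal polynomial, whereas \citet{lee2008} and \citet{jnsv2016} compute a whole Gr\"obner basis, which can be about $l$ times larger. We treat equal multiplicities only, so soft-decision decoding is not covered. Re-encoding and the decoder of \citet{wu2008} change only constant factors at a fixed rate, but they help as the rate tends to $1$. For instance, the bound $\sO(l^{\omega-1}m^2(n-k))$ of \citet{chowdhury2015} is smaller than ours when $m(n-k)<n$. We have not combined these techniques with ours. We also leave open whether a reduction can be found deterministically within our bound, which would extend Theorem \ref{thmdet} to all finite fields.

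\end{document}
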